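\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bK}{\mathbb K}
\newcommand{\kk}{\mathbf k}
\newcommand{\CC}{\mathscr C}
\newcommand{\F}{\mathcal F}
\newcommand{\tF}{\widetilde{\mathcal F}}
\newcommand{\T}{\mathcal T}
\newcommand{\As}{\mathcal A}
\newcommand{\Ss}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fL}{\mathfrak L}
\newcommand{\sym}{\mathfrak S}
\newcommand{\fsl}{\mathfrak{sl}}
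\newcommand{\rtl}{\mathsf Q}
\newcommand{\hP}{\widehat{\mathbb P}}
\newcommand{\hK}{\widehat{\mathbb K}}
\newcommand{\hR}{\widehat R}
\newcommand{\hV}{\widehat V^{\otimes\beta}}
\newcommand{\Rn}{R^{\mathrm{norm}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gmod}{\text{-}\mathrm{gmod}}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}

\title[Schur--Weyl duality by reduction at $q=1$]
{Quantum affine Schur--Weyl duality of types $A^{(1)}_{N-1}$ and
$A^{(2)}_{N-1}$ by reduction at $q=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\T_N$ be the Kang--Kashiwara--Kim localization of the module
category of the quiver Hecke algebra of type $A_\infty$. A theorem of
Kang, Kashiwara, Kim and Oh says that the Schur--Weyl duality functors
on $\T_N$ match the simple modules in $\CC^0_{A^{(1)}_{N-1}}$ with those
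in $\CC^0_{A^{(2)}_{N-1}}$, preserving dimensions and inducing an
isomorphism of Grothendieck rings. We give a short proof that treats both
types at once. After localization at $q=1$, one affine Hecke algebra acts
on both tensor spaces, and Nakayama's lemma reduces the comparison to a
classical statement about symmetric tensors.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{quantum affine Schur--Weyl duality} of Cherednik,
Ginzburg--Reshetikhin--Vasserot and Chari--Pressley \cite{Che,GRV,CP96}
turns modules over an affine Hecke algebra into modules over
$U_q'(A^{(1)}_{N-1})$. Kang, Kashiwara and Kim \cite{KKK} extended it to
all quantum affine algebras, with the \emph{quiver Hecke algebras} of
\cite{KL,Ro} in place of affine Hecke algebras. For $t=1,2$, the spectral
shifts $V_{q^{2j}}$ $(j\in\Z)$ of the vector representation of
$U_q'(A^{(t)}_{N-1})$ give in this way a functor $\F^{(t)}$ on the
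category $\As$ of finite-dimensional graded modules over the quiver Hecke
algebra of type $A_\infty$.

The main theorem of Kang, Kashiwara, Kim and Oh \cite{KKKO} concerns the
diagram
$$
\xymatrix@R=4ex@C=9ex{
&\As\ar[dl]_{\F^{(1)}}\ar[dr]^{\F^{(2)}}\ar[d]\\
\CC^0_{A^{(1)}_{N-1}}&\T_N\ar[l]^-{\tF^{(1)}}\ar[r]_-{\tF^{(2)}}
&\CC^0_{A^{(2)}_{N-1}},}
$$
whose left half comes from \cite{KKK}. It states that the exact tensor
functor $\tF^{(2)}$ exists, that it induces an isomorphism of Grothendieck
rings and a bijection of simple objects once gradings are forgotten, and
that $\tF^{(1)}(M)$ and $\tF^{(2)}(M)$ have the same dimension for every
simple $M$. In this paper we give a simpler proof of all these assertions,
for $t=1$ and $t=2$ together (Theorem~\ref{th:main}).

The $R$-matrix of $V$ has a pole at $z=q^2$ and, if $t=2$, a second pole
at $z=-q^N$. The second pole misses the point $(q,z)=(1,1)$, while all the
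parameters $q^{2j}$ tend to $1$ with $q$. We therefore localize at this
point. The same affine Hecke algebra $H$ then acts on the tensor space $W$
for both values of $t$. At $q=1$ the twisted and untwisted loop algebras
have the same jets at $z=1$, and Nakayama's lemma gives two facts
(Theorem~\ref{th:key}). First, $W\simeq\bigoplus_\mu p_\mu H$, where the
$p_\mu$ are $q$-symmetrizers. Second, $\End_H(W)$ is generated by the
Chevalley generators and the center. Thus
$$\F^{(t)}(M)\simeq\bigoplus_\mu p_\mu M ,$$
and $t$ does not occur on the right. Exactness, the equality of dimensions
and the preservation of simplicity follow at once.

We now compare this with earlier proofs. The argument of \cite{KKKO} builds
simple modules from fundamental ones. It uses Oh's denominators for all
pairs of fundamental modules, his fusion sequences and his formula for the
universal $R$-matrix \cite{Oh}. It also uses Kashiwara's cyclicity theorem
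\cite{Kas}, the exactness theorem of \cite{KKK}, the dimensions found by
Hernandez \cite{Her}, and an induction along McNamara's order \cite{Mc}.
None of these is invoked here, nor is any statement proved in \cite{KKKO}.
The only $R$-matrix we need is Jimbo's \cite{Ji}. From \cite{KKK} we take
the constructions of $\F^{(t)}$ and $\T_N$, which enter the statement of
the theorem, together with their formal properties. Later work goes further
in other directions, by heavier methods. Kashiwara, Kim, Oh and Park
\cite{KKOP} show that simplicity is preserved for every strong duality
datum. Hernandez's conjecture that twisted $q$-characters of simple modules
are obtained by folding was proved by Fujita--Qin \cite{FQ} in types $A$
and $D$, and by Negu\c{t}--Wang \cite{NW} in general using shuffle
algebras. These two papers concern characters rather than the functor on
$\T_N$.

Several of our ingredients are known. For $t=1$ the Hecke action and the
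formula $\bigoplus p_\mu M$ are those of \cite{Che,GRV,CP96}. The passage
between $H$ and quiver Hecke algebras is due to Brundan--Kleshchev and
Rouquier \cite{BK,Ro}. That a twisted quantum loop algebra looks untwisted
near $(1,1)$ is the idea behind its degeneration to a Yangian \cite{GM}.
The closest result to Theorem~\ref{th:key}\,(ii) that we know is Naoi's
density theorem for the bimodules attached to $Q$-data \cite{Na}, proved
with affine cellular structures. We determine spectral parameters by the
extremal vector method of \cite{AK,Oh}. That the factorization through
$\T_N$ can be obtained without computing a universal $R$-matrix was shown
by Kashiwara, Kim and Oh \cite{KKO}, and \S\ref{subsec:factor} is a version
of their argument. Our contribution is the reduction in
Section~\ref{sec:comparison} and the proof that results from it.

Section~\ref{sec:background} fixes notation and states the results we
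quote. Section~\ref{sec:comparison} compares the two tensor spaces.
Section~\ref{sec:functor} deduces the main theorem.

\section*{Convention}

\begin{enumerate}[(i)]
\item We fix $N\ge3$ and put $m=\lfloor N/2\rfloor$. The superscript $(t)$
is dropped when an argument applies to both $t=1$ and $t=2$.
\item The base field $\kk$ is an algebraic closure of $\C(q)$, with a fixed
element $q^{1/2}$.
\item The symbol $\delta(P)\in\{1,0\}$ is the truth value of $P$.
\item $K(\mathcal C)$ is the Grothendieck group of $\mathcal C$. If
$\mathcal C$ has a grade shift, also written $q$, we put
$K(\mathcal C)_{q=1}=K(\mathcal C)/(q-1)K(\mathcal C)$.
\end{enumerate}

\section{Quantum affine algebras and quiver Hecke algebras of type $A$}
\label{sec:background}

\subsection{Quantum affine algebras}
We use the conventions of \cite{KKKO}. The algebra $U=U_q'(A^{(t)}_{N-1})$
has generators $e_i,f_i,K_i^{\pm1}$ for $i\in\{0\}\sqcup I_0$, where
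$I_0=\{1,\dots,N-1\}$ if $t=1$ and $I_0=\{1,\dots,m\}$ if $t=2$. Its
coproduct is given by $\Delta(K_i)=K_i\otimes K_i$ and
$$\Delta(e_i)=e_i\otimes K_i^{-1}+1\otimes e_i,\qquad
\Delta(f_i)=f_i\otimes1+K_i\otimes f_i .$$
We have $q_i=q$, except that for $t=2$ we have $q_m=q^2$ if $N$ is even,
and $(q_0,q_m)=(q^2,q^{1/2})$ if $N$ is odd. Let $\CC$ be the category of
finite-dimensional integrable $U$-modules. The spectral shift $M_x$ of
$M\in\CC$ is obtained by multiplying $e_0$ by $x$ and $f_0$ by $x^{-1}$.

The fundamental modules $V(\varpi_i)_x$ $(i\in I_0,\ x\in\kk^\times)$ have
the following standard properties. The first expresses the classification
by Drinfeld polynomials \cite{CP98,FR,Her}. For the others see
\cite[\S1.3]{AK} and \cite[\S1.1]{Oh}.
\begin{enumerate}[(F1)]
\item The $V(\varpi_i)_x$ are exactly the simple modules with dominant
extremal weight $\varpi_i$. They are pairwise non-isomorphic, except that
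$V(\varpi_i)_x\simeq V(\varpi_i)_{-x}$ when $t=2$ and $i=N/2$. Their
distinct classes are algebraically independent in the commutative ring
$K(\CC)$.
\item $V(\varpi_i)_x$ has non-zero weight vectors $u_\lambda$, indexed by
the Weyl group orbit of the classical weight $\varpi_i$, such that
$f_j^{(s)}u_\lambda=u_{s_j\lambda}$ if $j\in I_0$ and
$s=\langle h_j,\lambda\rangle>0$, and
$e_0^{(s)}u_\lambda=x^su_{s_0\lambda}$ if
$s=-\langle h_0,\lambda\rangle>0$.
\item If $t=2$, the dual $M^*$ of $M=V(\varpi_i)_x$, with evaluation
$M^*\otimes M\to\kk$, is $V(\varpi_i)_{-q^{-N}x}$.
\end{enumerate}
Let $\mathscr S_0$ be the set of isomorphism classes of the modules
$$
\begin{array}{lll}
V(\varpi_i)_{(-q)^p},&p\equiv i+1 \bmod 2,&\text{if $t=1$},\\
V(\varpi_i)_{\pm(-q)^p},&p\equiv i+1 \bmod 2,
&\text{if $t=2$ and $N$ is even},\\
V(\varpi_i)_{(-q)^p},&p\in\Z,&\text{if $t=2$ and $N$ is odd}.
\end{array}
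$$
Then $\CC^0=\CC^0_{A^{(t)}_{N-1}}$ is the Serre subcategory of $\CC$
generated by the tensor products of members of $\mathscr S_0$.

\subsection{The vector representation}
The module $V=V(\varpi_1)$ has a basis $v_1,\dots,v_N$ of weight vectors,
and $\varpi_i=\wt v_1+\dots+\wt v_i$. If $t=1$, then $e_i=E_{i,i+1}$ for
$i\in I_0$ and $e_0=E_{N,1}$ in terms of matrix units. If $t=2$, then
$\wt v_{N+1-k}=-\wt v_k$, we have $e_i=E_{i,i+1}+E_{N-i,N-i+1}$ for
$0<i<m$, and
$$
\begin{array}{lll}
e_m=E_{m,m+1},&e_0=E_{N-1,1}+E_{N,2}&\text{($N$ even)},\\
e_m=[2]_mE_{m,m+1}+E_{m+1,m+2},\ &e_0=E_{N,1}&\text{($N$ odd)}.
\end{array}
$$
The matrix of $f_i$ is the transpose of that of $e_i$, except that
$f_m=E_{m+1,m}+[2]_mE_{m+2,m+1}$ in the last case.

The normalized $R$-matrix
$\Rn(y/x)\colon V_x\otimes V_y\to V_y\otimes V_x$ is the unique
$U$-linear map, rational in $z=y/x$, that fixes $v_1\otimes v_1$. It
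satisfies the Yang--Baxter equation and $\Rn(z)\Rn(z^{-1})=\id$. By Jimbo's
formula \cite{Ji}, $\Rn(1)=\id$ and the denominator of $\Rn(z)$ is
\begin{equation}\label{eq:d}
d(z)=(z-q^2)(z+q^N)^{t-1}.
\end{equation}

\subsection{Quiver Hecke algebras and the duality functor}
Let $\rtl=\bigoplus_{j\in\Z}\Z\alpha_j$ be the root lattice of type
$A_\infty$. For a sum $\beta$ of $n$ simple roots, let $R(\beta)$ be the
quiver Hecke algebra with generators $e(\nu)$, $x_k$, $\tau_k$, where $\nu$
runs over the sequences in $\Z^n$ with $\sum_k\alpha_{\nu_k}=\beta$. The
category $\As=\bigoplus_\beta R(\beta)\gmod$ is a tensor category under the
convolution $\circ$. Its simple objects remain simple as ungraded modules.

A \emph{segment} is a pair of integers $a\le b$, and its length is
$\ell=b-a+1$. The module $L(a,b)$ is one-dimensional, with
$e(a,a+1,\dots,b)$ acting by $1$ and the other generators by $0$. It is a
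quotient of $L(a,j)\circ L(j+1,b)$ for $a\le j<b$. We write $L(a)=L(a,a)$.
It is classical that
\begin{equation}\label{eq:poly}
\text{$K(\As)_{q=1}$ is the polynomial ring in the classes $[L(a,b)]$;}
\end{equation}
see \cite{Ze}, and \cite{KL,KR} for quiver Hecke algebras.

We recall the functor of \cite[\S3]{KKK}. Put
$$\hP=\bigoplus_\nu\kk[[x_1,\dots,x_n]]e(\nu),\qquad
X_k=\sum_\nu q^{2\nu_k}(1+x_k)e(\nu),$$
and let $\hK$ be the total ring of fractions of $\hP$. The group $\sym_n$
permutes the $x_k$ and the $e(\nu)$. We write $r_k$ for the transposition
$s_k$ viewed in $\hK\rtimes\sym_n$. Let $\hV$ be
$V_{X_1}\otimes\dots\otimes V_{X_n}$ with coefficients in $\hP$. The ring
$\hK\rtimes\sym_n$ acts on $\hV\otimes_{\hP}\hK$ from the right, commuting
with $U$, by
\begin{equation}\label{eq:r}
w\,r_k=s_k\bigl(\Rn_{k,k+1}(X_{k+1}/X_k)\,w\bigr),
\end{equation}
where $s_k$ acts on the coefficients only. Choose a family
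$c=\{c_{ij}\}_{i,j\in\Z}$ in $\kk[[u,v]]$ with
\begin{equation}\label{eq:c}
c_{ii}=1,\qquad c_{ij}(u,v)\,c_{ji}(v,u)=1,
\end{equation}
and set $P_{ij}(u,v)=(u-v)^{\delta(j=i+1)}c_{ij}(u,v)$. Then $R(\beta)$
embeds in $\hK\rtimes\sym_n$ by
\begin{equation}\label{eq:tau}
e(\nu)\tau_k=
\begin{cases}
e(\nu)(r_k-1)(x_k-x_{k+1})^{-1}&\text{if $\nu_k=\nu_{k+1}$},\\
e(\nu)P_{\nu_k,\nu_{k+1}}(x_k,x_{k+1})\,r_k&\text{otherwise},
\end{cases}
\end{equation}
and it preserves $\hV$. The functor
$\F(M)=\hV\otimes_{R(\beta)}M$ is a tensor functor $\As\to\CC$, the
structure maps being given by concatenation of tensors. We have
$\F(L(j))=V_{q^{2j}}$.

The subring $\hR(\beta)=\bigoplus_{\sigma\in\sym_n}\tau_\sigma\hP$ is the
completion of $R(\beta)$ with respect to the $x_k$. These act nilpotently
on any $M\in R(\beta)\gmod$. So $M$ is an $\hR(\beta)$-module and
$\F(M)=\hV\otimes_{\hR(\beta)}M$.

The intertwiners $\varphi_k\in R(\beta)$ satisfy, for every $\nu$,
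\begin{equation}\label{eq:phi}
e(\nu)\varphi_k=e(\nu)P_{\nu_k,\nu_{k+1}}(x_k,x_{k+1})\,r_k .
\end{equation}
They define morphisms $R_{M,M'}\colon M\circ M'\to M'\circ M$, up to a
grade shift, by $u\otimes u'\mapsto\varphi_\sigma(u'\otimes u)$. Here
$\sigma$ is the permutation that exchanges the two blocks.

\subsection{The category $\T_N$}
Let $\Ss_N\subset\As$ be the smallest Serre subcategory that contains all
$L(a,a+N)$ and is a two-sided ideal for $\circ$. The quotient $\As/\Ss_N$
carries a tensor product $\star$ that differs from $\circ$ by a grade
shift, which $\F$ does not see. Put $L_a=L(a,a+N-1)$. Let
$M_{j,s}=\kk[z]/(z^s)$ be the $R(\alpha_j)$-module on which $x_1$ acts by
$z$. The following theorem summarizes the construction of $\T_N$.

\begin{theorem}[{\cite[\S\S4.4--4.7 and Appendix A.7]{KKK}}]\label{th:T}
\hfill
\begin{enumerate}[\rm(i)]
\item In $\As/\Ss_N$ there are isomorphisms
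$R_a(M)\colon L_a\star M\isoto M\star L_a$, functorial in $M$, with
\begin{gather*}
R_a(M\star M')=(M\star R_a(M'))\,(R_a(M)\star M'),\\
R_a(L_a)=\id,\qquad R_b(L_a)R_a(L_b)=\id .
\end{gather*}
Moreover $R_{L_a,M_{j,s}}=\varepsilon_{a,j}R_a(M_{j,s})$, where
$\varepsilon_{a,j}\in\{\pm1,\pm z\}$ depends only on $a$ and $j$.
\item The category $\T_N=(\As/\Ss_N)[L_a\simeq\mathbf 1\mid a\in\Z]$ is an
abelian tensor category. The canonical functor $\As\to\T_N$ is exact and
essentially surjective, and it sends a simple object to a simple object or
to zero.
\item Let $G\colon\As/\Ss_N\to\CC$ be an exact tensor functor with
$G(L_a)\simeq\kk$ for all $a$. If these isomorphisms turn every $G(R_a(M))$
into the identity of $G(M)$, then $G$ factors through an exact tensor
functor on $\T_N$.
\end{enumerate}
\end{theorem}

\section{Comparison of the untwisted and twisted tensor spaces}
\label{sec:comparison}

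\subsection{Reduction at $q=1$}
Let $\bA$ be the local ring of $\C[q^{1/2}]$ at $q^{1/2}=1$, and put
$\hbar=q^{1/2}-1$. The matrices of $e_i,f_i,K_i^{\pm1}$ on $V$ have entries
in $\bA$, and $K_i\equiv1\bmod\hbar$. Let $\fL\subset\fsl_N[X^{\pm1}]$ be
the Lie algebra generated by the reductions of $X^{\delta(i=0)}e_i$ and
$X^{-\delta(i=0)}f_i$. Modulo $\hbar$, the $e_i$ and $f_i$ act on a tensor
product of shifts of $V$ through the usual action of $\fL$.

\begin{lemma}\label{lem:jets}
Let $f\in\C[X]$ be coprime to $f(-X)$. Then
$\fL\to\fsl_N\otimes\C[X]/(f)$ is surjective.
\end{lemma}

\begin{proof}
By the loop realization of affine Lie algebras
\cite[Theorems 7.4 and 8.3]{Kac}, $\fL$ contains
$\mathfrak s_0[X^2]\oplus X\mathfrak s_1[X^2]$, where
$\fsl_N=\mathfrak s_0\oplus\mathfrak s_1$ is the eigenspace decomposition of
an automorphism of order $t$. Now $X$ is invertible modulo $f$, and every
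class modulo $f$ has an even representative by the Chinese remainder
theorem.
\end{proof}

\begin{lemma}\label{lem:R}
The matrix $d(z)\Rn(z)$ has entries in $\bA[z^{\pm1}]$. Modulo $\hbar$ it is
$d(z)$ times the flip.
\end{lemma}

\begin{proof}
By uniqueness, the entries lie in $\C(q^{1/2})[z^{\pm1}]$. Take the least
$s\ge0$ such that $\hbar^sd(z)\Rn(z)$ has entries in $\bA[z^{\pm1}]$. Its
reduction modulo $\hbar$ is non-zero and $\fL$-linear. For complex
$z\ne0,\pm1$, Lemma~\ref{lem:jets} with $f=(X-1)(X-z)$ shows that $\fL$
acts on $\C^N\otimes\C^N$ through the whole of $\fsl_N\oplus\fsl_N$. By
Schur's lemma the reduction is a multiple of the flip. Evaluating on
$v_1\otimes v_1$ gives $s=0$ and identifies the multiple.
\end{proof}

\subsection{The action of the affine Hecke algebra}
Fix $n$. Let $\cO$ be the local ring of $\C[q^{1/2},X_1,\dots,X_n]$ at the
point where all the variables equal $1$, and let $\bK$ be its fraction
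field. Since $\sym_n$ fixes this point, $Z=\cO^{\sym_n}$ is a noetherian
local ring and $\cO$ is a finite $Z$-module. The maximal ideal $\fm$ of $Z$
contains $\hbar$, and $Z/\fm=\C$.

In $\bK\rtimes\sym_n$ consider the Demazure--Lusztig elements
\begin{equation}\label{eq:T}
T_k=q^2+(r_k-1)\,\frac{X_k-q^2X_{k+1}}{X_k-X_{k+1}}\qquad(1\le k<n).
\end{equation}
As is well known \cite{Lu}, they satisfy the braid relations and
\begin{equation}\label{eq:Hecke}
(T_k-q^2)(T_k+1)=0,\qquad
fT_k-T_ks_k(f)=(q^2-1)X_k\,\frac{f-s_k(f)}{X_k-X_{k+1}}\quad(f\in\bK).
\end{equation}
Hence $H=\bigoplus_{\sigma\in\sym_n}T_\sigma\cO$ is a $Z$-algebra, finite as
a $Z$-module, and $H/\hbar H=(\cO/\hbar\cO)\rtimes\sym_n$. It does not
depend on $t$.

Let $W=\cO\otimes_\C(\C^N)^{\otimes n}$ be
$V_{X_1}\otimes\dots\otimes V_{X_n}$ with coefficients in $\cO$. Formula
\eqref{eq:r} gives a right action of $\bK\rtimes\sym_n$ on
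$W\otimes_\cO\bK$ that commutes with the $e_i,f_i,K_i$. For $w\in W$, let
$w^{s_k}$ be obtained by exchanging the $k$-th and $(k+1)$-th tensor
factors and also the variables $X_k$ and $X_{k+1}$.

\begin{prop}\label{prop:action}
The lattice $W$ is stable under $H$, and $wT_k\equiv w^{s_k}\bmod\hbar W$.
\end{prop}

\begin{proof}
The element $X_k+q^NX_{k+1}$ is a unit of $\cO$. So by \eqref{eq:d} and
Lemma~\ref{lem:R}, the vector $w'=w(r_k-1)(X_k-q^2X_{k+1})$ lies in $W$,
and it is congruent to $(w^{s_k}-w)(X_k-X_{k+1})$ modulo $\hbar$. Since
$\Rn(1)=\id$, it vanishes along $X_k=X_{k+1}$. Therefore
$wT_k=q^2w+w'/(X_k-X_{k+1})$ lies in $W$ and is congruent to $w^{s_k}$.
\end{proof}

\subsection{The centralizer theorem}
Let $\mu$ run over the sequences $(\mu_1,\dots,\mu_N)\in\Z_{\ge0}^N$ with
sum $n$. Let $\sym_\mu\subset\sym_n$ be the Young subgroup, and put
$$v_\mu=v_1^{\otimes\mu_1}\otimes\dots\otimes v_N^{\otimes\mu_N},\qquad
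p_\mu=\Bigl(\sum_{\sigma\in\sym_\mu}q^{2l(\sigma)}\Bigr)^{-1}
\sum_{\sigma\in\sym_\mu}T_\sigma .$$
The denominator is a unit of $\bA$. So $p_\mu$ is an idempotent of $H$, and
modulo $\hbar$ it is the average over $\sym_\mu$.

\begin{theorem}\label{th:key}\hfill
\begin{enumerate}[\rm(i)]
\item The map $\Phi\colon\bigoplus_\mu p_\mu H\to W$,
$(y_\mu)\mapsto\sum_\mu v_\mu y_\mu$, is an isomorphism of right
$H$-modules.
\item The $Z$-algebra $S=\End_H(W)$ is generated by the $e_i$ and the $f_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Proposition~\ref{prop:action}, the module $W/\hbar W$ is induced from
the permutation representation
$(\C^N)^{\otimes n}=\bigoplus_\mu v_\mu\C\sym_n$ of $\sym_n$. Hence $\Phi$
is bijective modulo $\hbar$, and it is surjective by Nakayama's lemma over
$Z$. As $W$ has no $\hbar$-torsion, we get $\ker\Phi=\hbar\ker\Phi$, and so
$\ker\Phi=0$.

(ii) By Nakayama's lemma it suffices to show that the $e_i$ and $f_i$
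generate $S/\fm S$. Put $C=\cO/\fm\cO$. Since $W$ is projective by (i),
$$S/\fm S=\End_{C\rtimes\sym_n}(W/\fm W)
=\bigl(C\otimes\End(\C^N)^{\otimes n}\bigr)^{\sym_n}.$$
For large $s$, the finite-dimensional local algebra $C$ is a quotient of
$D_0^{\otimes n}$, where $D_0=\C[X]/(X-1)^s$. Taking invariants is exact, so
$S/\fm S$ is a quotient of $(D^{\otimes n})^{\sym_n}$, where
$D=\End(\C^N)\otimes D_0$.

For $y\in D$, put
$\Sigma(y)=\sum_k1^{\otimes(k-1)}\otimes y\otimes1^{\otimes(n-k)}$. The
space $(D^{\otimes n})^{\sym_n}$ is spanned by the tensors $y^{\otimes n}$.
By Newton's identities, $y^{\otimes n}$ is a polynomial in
$\Sigma(y),\dots,\Sigma(y^n)$. Thus $S/\fm S$ is generated by the images of
the $\Sigma(y)$, with $y$ in $D=(\fsl_N\otimes D_0)\oplus D_0$. If
$y\in\fsl_N\otimes D_0$, the image lies in the algebra generated by the
$e_i$ and $f_i$, by Lemma~\ref{lem:jets} with $f=(X-1)^s$. If $y\in D_0$,
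then $\Sigma(y)$ is a symmetric polynomial in the $X_k$, and its image lies
in $Z/\fm=\C$.
\end{proof}

\section{The functors $\F^{(t)}$}\label{sec:functor}

\subsection{Exactness, dimensions and simplicity}
Let $\beta$ be a sum of $n$ simple roots.

\begin{lemma}\label{lem:H}
Every $M\in R(\beta)\gmod$ is functorially a left $H$-module, with the
following properties.
\begin{enumerate}[\rm(i)]
\item $\F(M)\simeq W\otimes_HM$.
\item The $H$-module $M$ is independent of $t$, and up to isomorphism it is
independent of $c$.
\item If $M$ is simple, then it is simple over $\kk\otimes_\bA H$.
\item On $L(a,b)$ we have $X_k=q^{2(a+k-1)}$ and $T_k=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The substitution $X_k=q^{2\nu_k}$ sends units of $\cO$ to units of $\bA$.
Hence $\cO\subset\hP$ and $\hV=W\otimes_\cO\hP$. Comparing \eqref{eq:T} with
\eqref{eq:tau}, we find units $\gamma$ of $\hP$ such that
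\begin{equation}\label{eq:BKR}
e(\nu)T_k=e(\nu)\tau_k\gamma+
\begin{cases}
q^2e(\nu)&\text{if $\nu_k=\nu_{k+1}$},\\[.5ex]
\dfrac{(q^2-1)X_k}{X_k-X_{k+1}}\,e(\nu)&\text{otherwise}.
\end{cases}
\end{equation}
Indeed, on the component $\nu$ and up to units, $X_k-X_{k+1}$ equals
$(x_k-x_{k+1})^{\delta(\nu_{k+1}=\nu_k)}$ and $X_{k+1}-q^2X_k$ equals
$(x_k-x_{k+1})^{\delta(\nu_{k+1}=\nu_k+1)}$, while $X_k-q^2X_{k+1}$ is a
unit if $\nu_k=\nu_{k+1}$. The last term of \eqref{eq:BKR} lies in $\hP$. So
the $T_k$ and the $\tau_k$ generate the same ring together with $\hP$, and
\eqref{eq:Hecke} gives
$\hR(\beta)=\bigoplus_\sigma T_\sigma\hP=H\otimes_\cO\hP$.

This makes $M$ an $H$-module, with no reference to $t$. It also gives
$\hV=W\otimes_H\hR(\beta)$, which proves (i). The $\kk$-span of $\cO$ is
dense in $\hP$, which proves (iii). Assertion (iv) is read off from
\eqref{eq:BKR}. Finally, by \eqref{eq:c}, conjugation by the unit
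$$\sum_\nu e(\nu)\prod_{k<l,\ \nu_k>\nu_l}c_{\nu_k,\nu_l}(x_k,x_l)$$
fixes $\hP$ and carries the $\tau_k$ defined by the constant family $1$ to
those defined by $c$. This proves (ii).
\end{proof}

\begin{theorem}\label{th:F}
The functor $\F$ is exact on $\As$. For $M\in R(\beta)\gmod$ there is a
functorial isomorphism of vector spaces
\begin{equation}\label{eq:F}
\F(M)\simeq\bigoplus_\mu p_\mu M,
\end{equation}
in which $p_\mu M$ has weight $\wt v_\mu$. In particular $\dim\F(M)$ depends
neither on $t$ nor on $c$. If $M$ is simple, then $\F(M)$ is simple or zero.
\end{theorem}

\begin{proof}
All but the last assertion follow from Theorem~\ref{th:key}\,(i) and
Lemma~\ref{lem:H}. Let $M$ be simple. Then $Z$ acts on $M$ by scalars. By
Theorem~\ref{th:key}\,(ii), every $U$-submodule of $\F(M)$ is therefore
stable under $S=\bigoplus_{\mu,\mu'}p_{\mu'}Hp_\mu$. If the submodule is
non-zero, it contains a non-zero vector $u$ of some $p_\mu M$. It then
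contains $p_{\mu'}(\kk\otimes_\bA H)u=p_{\mu'}M$ for every $\mu'$.
\end{proof}

\subsection{Segments}

\begin{prop}\label{prop:seg}
For a segment $(a,b)$ of length $\ell$, we have
$$\F(L(a,b))\simeq
\begin{cases}
V(\varpi_\ell)_{(-q)^{a+b}}&\text{if $\ell\in I_0$},\\
V(\varpi_{N-\ell})_{(-1)^{N-1}(-q)^{a+b}}&\text{if $t=2$ and $m<\ell<N$},\\
\kk&\text{if $\ell=N$},\\
0&\text{if $\ell>N$}.
\end{cases}$$
Hence $\F$ gives a bijection from the segments of length less than $N$ onto
$\mathscr S_0$.
\end{prop}

\begin{proof}
As $T_k=-1$ on $L(a,b)$, the idempotent $p_\mu$ acts by $1$ if all
$\mu_k\le1$, and by $0$ otherwise. By Theorem~\ref{th:F}, the module
$\F(L(a,b))$ is simple or zero and has the same weights as
$\bigwedge^\ell V$. This settles the case $\ell\ge N$. By (F1) it also shows
that $\F(L(a,b))\simeq V(\varpi_\ell)_x$ for some $x$ if $\ell\in I_0$.

We compute $x$, and may assume $\ell\ge2$. Write $[k_1,\dots,k_\ell]$ for the
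image of $v_{k_1}\otimes\dots\otimes v_{k_\ell}$ under
$V_{q^{2a}}\otimes\dots\otimes V_{q^{2b}}\twoheadrightarrow\F(L(a,b))$. Call
a set of indices \emph{extremal} if $t=1$, or if no two of its elements,
equal or not, add up to $N+1$. The extremal sets of size $\ell$ correspond
to the weights in the orbit of $\varpi_\ell$. Suppose that an extremal set
has weight $\lambda$, and that $s=\langle h_j,\lambda\rangle>0$ for some
$j\in I_0$. At most two of its vectors $v_k$ have non-zero $h_j$-weight, and
these are killed by $e_j$. The coproduct formula therefore gives:
\begin{itemize}
\item[$(*)$] $f_j^{(s)}$ acts on the tensor product of these $v_k$, taken in
any order, by replacing each $v_k$ with the basis vector of weight
$s_j(\wt v_k)$. The relative order of the indices is unchanged.
\end{itemize}

The module $\F(L(i,i+1))$ does not have the weight $2\varpi_1$. So
$v_1\otimes v_1$ vanishes in it, and so does
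$f_1(v_1\otimes v_1)=v_2\otimes v_1+q\,v_1\otimes v_2$. Applying $(*)$
repeatedly, we see that $v_l\otimes v_k+q\,v_k\otimes v_l$ vanishes for
every extremal pair $k<l$. For such a pair we obtain
$$[\dots,l,k,\dots]=-q\,[\dots,k,l,\dots].$$
In particular $[1,\dots,\ell]$ spans the weight space of weight
$\varpi_\ell$, and we take it as $u_{\varpi_\ell}$ in (F2). By $(*)$, the
$u_\lambda$ are then the vectors $[k_1,\dots,k_\ell]$ with
$\{k_1<\dots<k_\ell\}$ extremal. Now $e_0$ acts on the first factor with the
scalar $q^{2a}$ and on the second with $q^{2a+2}$. Applying it and
reordering, we get
\begin{align*}
e_0[1,2,\dots,\ell]&=q^{2a}(-q)^{\ell-1}[2,\dots,\ell,N]
&&\text{($t=1$ or $N$ odd)},\\
e_0[1,3,\dots,\ell+1]&=q^{2a}(-q)^{\ell-1}[3,\dots,\ell+1,N-1]
&&\text{($t=2$, $N$ even, $\ell<m$)},\\
e_0^{(2)}[1,2,\dots,\ell]&=q^{4a+2}(-q)^{2\ell-4}[3,\dots,\ell,N-1,N]
&&\text{($t=2$, $\ell=N/2$)}.
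\end{align*}
By (F2), $x=(-q)^{a+b}$ in the first two cases. In the third,
$x=\pm(-q)^{a+b}$, and the sign is immaterial by (F1).

Let $t=2$ and $m<\ell<N$. The surjection
$L(a,b)\circ L(b+1,a+N-1)\to L_a$ gives a non-zero pairing of simple modules
$$\F(L(a,b))\otimes V(\varpi_{N-\ell})_{(-q)^{a+b+N}}\longrightarrow\kk,$$
and the formula follows from (F3). The last assertion follows from (F1) and
the definition of $\mathscr S_0$, because for fixed $\ell$ the sum $a+b$
runs once through the integers congruent to $\ell+1$ modulo $2$.
\end{proof}

\subsection{Factorization through $\T_N$}\label{subsec:factor}
By Theorem~\ref{th:F} and Proposition~\ref{prop:seg}, $\F$ descends to an
exact tensor functor on $\As/\Ss_N$ with $\F(L_a)\simeq\kk$. Thus
$\F(R_a(M))$ defines an automorphism $\theta_a(M)$ of $\F(M)$. It is
functorial in $M$, and $\theta_a(M\circ M')=\theta_a(M)\otimes\theta_a(M')$.

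\begin{prop}\label{prop:c}
The family $c$ can be chosen so that $\theta_a(M)=\id$ for all $a$ and $M$.
\end{prop}

\begin{proof}
We have $\F(M_{j,s})=V\otimes\kk[z]/(z^s)$, and $V$ is simple over the
subalgebra of $U$ attached to $I_0$. Since $\theta_a(M_{j,s})$ commutes with
$z$, it is multiplication by a series $\xi^c_{a,j}(z)\in\kk[[z]]^\times$,
which is independent of $s$ by functoriality. Every object of $\As$ is a
quotient of a direct sum of shifted convolution products of modules
$M_{j,s}$. So it suffices to make all the $\xi^c_{a,j}$ equal to $1$.

By \eqref{eq:phi}, the map $\F(R_{L_a,M_{j,s}})$ is induced by
$\prod_{i=a}^{a+N-1}P_{ij}(0,z)$ times a product of normalized $R$-matrices.
The quotient $\F(L_a)$ of
$V_{q^{2a}}\otimes\dots\otimes V_{q^{2(a+N-1)}}$ does not depend on $c$, by
Lemma~\ref{lem:H}\,(i) and (iv). Writing $\xi_{a,j}$ for the series attached
to the constant family $1$, we get from Theorem~\ref{th:T}\,(i)
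\begin{equation}\label{eq:xi}
\xi^c_{a,j}(z)=\xi_{a,j}(z)\prod_{i=a}^{a+N-1}c_{ij}(0,z).
\end{equation}

Put $\lambda_a=\alpha_a+\dots+\alpha_{a+N-1}$, and define homomorphisms
$\chi_a\colon\rtl\to\kk^\times$ by $\chi_a(\alpha_j)=\xi_{a,j}(0)$. For the
constant family we have $\theta_a(L_b)=\chi_a(\lambda_b)$. Hence
Theorem~\ref{th:T}\,(i) gives
$$\chi_a(\lambda_a)=1,\qquad\chi_a(\lambda_b)\chi_b(\lambda_a)=1 .$$
The $\lambda_a$ $(a\in\Z)$, together with any $N-1$ consecutive simple
roots, form a basis of $\rtl$. Consequently there are
\begin{enumerate}[(a)]
\item an alternating bimultiplicative map
$B\colon\rtl\times\rtl\to\kk^\times$ with $B(\lambda_a,\cdot)=\chi_a$ for
all $a$ (take $B(\alpha_i,\alpha_j)=1$ for $0<i,j<N$);
\item for each $j$, a homomorphism $\eta_j\colon\rtl\to1+z\kk[[z]]$ with
$\eta_j(\alpha_j)=1$ and $\eta_j(\lambda_a)=\xi_{a,j}(z)/\xi_{a,j}(0)$ for
all $a$.
\end{enumerate}
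The family
$$c_{ij}(u,v)=B(\alpha_i,\alpha_j)^{-1}\,
\frac{\eta_i(\alpha_j)(u)}{\eta_j(\alpha_i)(v)}$$
satisfies \eqref{eq:c}, and it makes the right-hand side of \eqref{eq:xi}
equal to $1$.
\end{proof}

\subsection{The correspondence of simple modules}

\begin{theorem}\label{th:main}
For each $t\in\{1,2\}$ there is a family $c$ for which $\F^{(t)}$ factors
through an exact tensor functor
$\tF^{(t)}\colon\T_N\to\CC^0_{A^{(t)}_{N-1}}$. For any such choices, the
following hold.
\begin{enumerate}[\rm(i)]
\item $\tF^{(t)}$ induces a ring isomorphism
$\phi_t\colon K(\T_N)_{q=1}\isoto K(\CC^0_{A^{(t)}_{N-1}})$.
\item $\tF^{(t)}$ induces a bijection from the isomorphism classes of simple
objects of $\T_N$, taken up to grade shift, onto the isomorphism classes of
simple modules in $\CC^0_{A^{(t)}_{N-1}}$.
\item $\dim_\kk\tF^{(1)}(M)=\dim_\kk\tF^{(2)}(M)$ for every object $M$ of
$\T_N$.
\end{enumerate}
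\end{theorem}

\begin{proof}
The factorization follows from Proposition~\ref{prop:c} and
Theorem~\ref{th:T}\,(iii). Every simple object of $\As$ is, up to shift, a
quotient of a convolution product of modules $L(j)$. Hence $\F$ and $\tF$
take their values in $\CC^0$.

(i) Every member of $\mathscr S_0$ is in the image of $\F$ by
Proposition~\ref{prop:seg}, and so is every tensor product of members. By
Theorem~\ref{th:F}, each composition factor of such a product is $\F(M)$ for
a simple $M$. Thus $\phi_t$ is surjective. The ring $K(\T_N)_{q=1}$ is a
quotient of $K(\As)_{q=1}$ in which each segment of length at least $N$
becomes $1$ or $0$. By \eqref{eq:poly}, it is commutative and generated by
the segments of length less than $N$. Their images under $\phi_t$ are
algebraically independent, by Proposition~\ref{prop:seg} and (F1). Thus
$\phi_t$ is injective.

(ii) By Theorem~\ref{th:T}\,(ii), objects of $\T_N$ have finite length, and
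every simple one is the image of a simple object of $\As$. The simple
objects, up to shift, form a basis of $K(\T_N)_{q=1}$. By
Theorem~\ref{th:F}, $\phi_t$ sends each of them to the class of a simple
module or to zero. Since $\phi_t$ is an isomorphism, it matches the two
bases.

(iii) The object $M$ is the image of an object of $\As$, to which
Theorem~\ref{th:F} applies.
\end{proof}

\begin{corollary}
The ring isomorphism
$$\phi_2\circ\phi_1^{-1}\colon
K(\CC^0_{A^{(1)}_{N-1}})\isoto K(\CC^0_{A^{(2)}_{N-1}})$$
restricts to a dimension-preserving bijection between the classes of simple
modules. It sends $[V(\varpi_i)_x]$ to $[V(\varpi_i)_x]$ if $i\le m$, and to
$[V(\varpi_{N-i})_{(-1)^{N-1}x}]$ if $i>m$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{th:main} with Proposition~\ref{prop:seg}.
\end{proof}

\end{document}
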